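\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.08in}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\begin{center}
{\LARGE 4-move equivalence classes of two-component links up to concordance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Key Words: {\it 4-moves, Kawauchi's question, concordance, boundary link, Alexander polynomial, disc embedding theorem}\\
Mathematics Subject Classification 2020: 57K10, 57N70

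\medskip
\noindent Abstract.\\
{\footnotesize Kawauchi asked in 1985 whether 4-moves reduce every link of two components to the trivial link or the Hopf link. We prove that the answer is yes up to topological concordance. A link with odd linking number is 4-move equivalent to a link with Alexander polynomial one, and hence to a link concordant to the Hopf link. A link with even linking number is 4-move equivalent to a boundary link, and is smoothly concordant to a link which 4-moves make topologically slice. The corresponding statement is false for three components. Kawauchi's question up to isotopy remains open.}

\tableofcontents

\section{Introduction}

An $n$-move inserts or removes $n$ half-twists in two neighbouring arcs of a link. For $n=2$ it is a crossing change, and only the number of components survives. For the next few values of $n$ it was expected that little more would survive, and Problem 1.59 of Kirby's list \cite{Kir} collects conjectures of this kind.

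Most of them are false. D\k{a}bkowski and Przytycki used Burnside groups to disprove the Montesinos--Nakanishi conjecture on 3-moves \cite{DP1} and the Harikae--Nakanishi--Uchida conjecture on $(2,2)$-moves \cite{DP2}. They also disproved, for three or more components, Kawauchi's conjecture that link-homotopic links are 4-move equivalent \cite{DP2}. For 5-moves, D\k{a}bkowski, Ishiwata and Przytycki \cite{DIP} found infinitely many classes even among Montesinos links. Their paper records two problems on 4-moves that Burnside groups do not decide:
\begin{itemize}
\item (Nakanishi, 1979) Is every knot 4-move equivalent to the trivial knot?
\item (Kawauchi, 1985) Is every link of two components 4-move equivalent to the trivial link $T_2$ or to the Hopf link $H$?
\end{itemize}
Both are still open. They have positive answers for algebraic links, closed 3-braids and links with few crossings \cite{DJKS,Prz}. The welded analogue of the second has a negative answer \cite{MWY}. Askitas \cite{Ask} recently proved that 4-moves reduce every knot to one with Alexander polynomial 1, which is topologically slice by Freedman's theorem. We know of no comparable result for two components.

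We answer Kawauchi's question up to concordance. Write $\sim_4$ for 4-move equivalence. Concordances are topologically locally flat unless they are called smooth.

\begin{theorem}\label{main}
Let $L$ be a link of two components.
\begin{enumerate}
\item[(i)] If its linking number is odd, then $L$ is 4-move equivalent to a link with two-variable Alexander polynomial $1$, and this link is concordant to $H$.
\item[(ii)] If its linking number is even, then $L$ is 4-move equivalent to a boundary link.
\item[(iii)] If its linking number is even, there are links $L_1$ and $L_2$ such that $L$ is smoothly concordant to $L_1$, $L_1\sim_4L_2$, and $L_2$ is concordant to $T_2$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Up to 4-moves and concordance there are exactly two links of two components, $T_2$ and $H$. Every concordance invariant of such links which is preserved by 4-moves is a function of the linking number modulo 2.
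\end{corollary}

The known Burnside obstruction for three components is a concordance invariant (Remark \ref{three}), so the restriction to two components is necessary. Part (i) contains the theorem of Askitas: apply it to $K\#H$, delete the second component and use the Torres formula.

The even case has two difficulties that do not arise for knots. First, Milnor's invariants need not vanish. Second, the model group is free of rank two, so the disc embedding theorem is not available; a recent preprint \cite{OAI} states that it fails for this group. We remove the first difficulty by an induction along the lower central series of the D\k{a}bkowski--Sahi group. For the second, we use 4-moves in the way Casson used finger moves, to add relations to the group of a surface complement. Two such relations make the group polycyclic.

Section 2 sets up surgery presentations and two ways of changing them by 4-moves. Sections 3, 4 and 5 prove parts (ii), (i) and (iii) of Theorem \ref{main}. Section 6 lists what remains open.

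\section{Surgery presentations and invariants of 4-moves}

Links are ordered and oriented, and 4-moves are allowed for both relative orientations of the arcs. The two oriented Hopf links differ by one 4-move, and $H$ denotes the positive one. We need the following known cases of the two problems, and only for links with at most 10 crossings.

\begin{theorem}[\cite{DJKS}]\label{small}
Knots with at most 12 crossings are 4-move equivalent to the trivial knot. Links of two components with at most 11 crossings are 4-move equivalent to $T_2$ or $H$, according to the parity of the linking number.
\end{theorem}

\subsection{Presentations of links}

\begin{definition}
A {\em presentation} over a link $L_0$ is an oriented framed link $\gamma=\gamma_1\cup\dots\cup\gamma_n$ in $S^3\setminus L_0$ such that surgery on $\gamma$ turns $S^3$ into $S^3$. The image of $L_0$ is denoted by $L_0[\gamma]$. The presentation is {\em diagonal} if the linking matrix of $\gamma$ is $\diag(\pm1,\dots,\pm1)$. It is {\em null} if each $\gamma_i$ is null-homotopic in $S^3\setminus L_0$.
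\end{definition}

\begin{lemma}\label{basic}
(i) If $L_0\sim_4L_0'$, the moves can be made in the complement of $\gamma$. They carry $\gamma$ to a presentation $\gamma'$ over $L_0'$, isotopic to $\gamma$ in $S^3$, and $L_0[\gamma]\sim_4L_0'[\gamma']$.\\
(ii) Every link of two components is 4-move equivalent to one with linking number 0 or 1. Such a link has a diagonal presentation over $L_0=T_2$ or $H$, respectively, whose components are null-homologous in $S^3\setminus L_0$.
\end{lemma}
\begin{proof}
(i) A 4-move takes place in a neighbourhood of an arc. We can push $\gamma$, or indeed any graph, off this neighbourhood, and the move then survives the surgery.

(ii) A 4-move between different components changes the linking number by $\pm2$. Links of two components with the same linking number differ by self-crossing changes \cite{Mil}. Each change is a $\pm1$ surgery on a {\em crossing circle}, that is, a small circle which encloses the two arcs and has linking number zero with the component.
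\end{proof}

Let $L_0$ be $T_2$ or $H$. Its group $\pi$ is the free group $F=\langle x,y\rangle$ or $\Z^2$, generated by meridians $x,y$. Let $R=\Z\pi$, with involution $\bar g=g^{-1}$, augmentation $\varepsilon$ and augmentation ideal $\m$. Put $X=x-1$ and $Y=y-1$, and write $M^*$ for the conjugate transpose of a matrix $M$.

A null presentation lifts to the universal cover of $S^3\setminus L_0$. It has the Hermitian matrix $\Lambda=\Lambda(\gamma)$ with entries
$$\Lambda_{ij}=\sum_{g\in\pi}\mathrm{lk}(\tilde\gamma_i,g\tilde\gamma_j)\,g,$$
where the framing is used for $i=j$, $g=1$. We use three standard facts.
\begin{itemize}
\item $\varepsilon\Lambda$ is the linking matrix of $\gamma$.
\item $\Lambda$ presents the first homology of the $\pi$-cover of the complement of $L_0[\gamma]$. In particular, $\det\Lambda$ is the Alexander polynomial of $H[\gamma]$.
\item Attach 2-handles along $\gamma$ to $(S^3\setminus L_0)\times[0,1]$. Then $\Lambda$ is the equivariant intersection matrix of the spheres formed from their cores and null-homotopies of the $\gamma_i$.
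\end{itemize}

\subsection{The D\k{a}bkowski--Sahi group}

By a {\em meridian} we mean any conjugate of a meridian or of its inverse. Following \cite{DS}, let $\Gamma(L)$ be the group of $L$ modulo the relations
\begin{equation}\label{rel}
(ab)^2=(ba)^2\qquad\mbox{for all meridians }a,b.
\end{equation}
The relation says that $(ab)^2$ commutes with $a$ and $b$.

Suppose $L$ and $L'$ differ by a 4-move in a ball. Both link groups are quotients of the group of the part of the complement outside the ball. The relations contributed by the ball differ only by conjugation of $a,b$ by $(ab)^{\pm2}$. So there is an isomorphism $\Gamma(L)\cong\Gamma(L')$ which matches the classes of all loops outside the ball.

Write $G=G_1\supset G_2\supset\cdots$ for the lower central series of a group $G$. Put $\Gamma=\Gamma(T_2)$ and
$$c=x^{-1}yxy^{-1},\qquad z=x^{-1}y^2xy^{-2},\qquad z'=y^{-1}x^2yx^{-2}.$$
The group $\Gamma$ was studied in \cite{DS}. We prove what we need about it.

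\begin{lemma}\label{group}
(i) The group $\Pi=\langle x,y\mid (xy)^2=(yx)^2,\ (xy^{-1})^2=(y^{-1}x)^2\rangle$ is polycyclic.\\
(ii) $\Gamma_4=1$, and every element of $\Gamma_2$ is conjugate to $1$, $c$, $c^2$, $z$ or $z'$.
\end{lemma}
\begin{proof}
(i) Put $x_k=y^kxy^{-k}$. The two relations are equivalent to $x_0x_1=x_1x_2$ and $x_2x_1=x_1x_0$, that is, to
$$x_2=x_1^{-1}x_0x_1=x_1x_0x_1^{-1}.$$
So the normal closure $N$ of $x$ is generated by $x_0,x_1$. Also $x_1^2$ commutes with $x_0$ and $x_2$, and conjugating by $y^{-1}$ shows that $x_0^2$ commutes with $x_1$. Thus $x_0^2,x_1^2$ are central in $N$. The quotient of $N$ by them is generated by two involutions, and $\Pi/N$ is cyclic.

(ii) We keep this notation in the quotient $\Gamma$ of $\Pi$. We have
$$z=x_0^{-1}x_2=(x_1x_0)^{-1}x_0x_1=(x_0x_1)^2x_0^{-2}x_1^{-2},$$
which is central in $N$ by (\ref{rel}). Since $x_0=x_1^{-2}x_0x_1^2=x_0z^2$, we have $z^2=1$. Hence $[N,N]=\{1,z\}$ and $z$ is central in $\Gamma$. By symmetry $z'$ is central and $z'^2=1$. From $c=x_0^{-1}x_1$ we get
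$$xcx^{-1}=cz,\qquad ycy^{-1}=c^{-1}z,\qquad c^2=x_0^{-2}x_1^2z=zz'.$$
So $\Gamma_2$ consists of $1,c^2,z,z'$ and the conjugates $c^{\pm1},c^{\pm1}z$ of $c$. Moreover $\Gamma_3$ lies in the central subgroup $\langle z,z'\rangle$.
\end{proof}

\subsection{Changing a presentation by 4-moves}

A {\em box} is a cylinder $D^2\times[0,1]$ which meets $L_0\cup\gamma$ in vertical strands. Dragging fingers along arbitrary paths is an isotopy of $L_0\cup\gamma$. In this way we can form a box containing, in order,
\begin{itemize}
\item two strands of $L_0$ with any prescribed meridians $a$ and $b$;
\item if desired, a strand of $\gamma_j$, whose meridian we call $m$;
\item a last strand, which belongs to $\gamma_i$ (possibly $i=j$).
\end{itemize}
The pure braids in which only the last strand moves form the free group on $a,b,m$. Inserting such a word in the box changes only $\gamma_i$, and we keep its framing number. If the word becomes trivial when $a=b=1$, the new framed link is isotopic to $\gamma$ in $S^3$, so it is again a presentation.

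Let $\tau$ be the braid with four half-twists on the first two strands, and $v$ the full twist on the strands with meridians $b,m$. For suitable signs of these twists, Artin's formulas give
$$\tau a\tau^{-1}=(ab)^2a(ab)^{-2},\qquad vav^{-1}=a,\qquad vbv^{-1}=m^{-1}bm .$$

\begin{lemma}\label{homotopy}
Let $\gamma$ be a presentation over $T_2$, and let $w\in F$ have the same conjugacy class in $\Gamma$ as $\gamma_i$. We can replace $\gamma_i$ by a curve freely homotopic to $w$ without changing the other components, the isotopy type of $\gamma$ in $S^3$, or the 4-move class of $T_2[\gamma]$.
\end{lemma}
\begin{proof}
Insert $\tau a\tau^{-1}a^{-1}=(ab)^2a(ab)^{-2}a^{-1}$ or its inverse. This multiplies the class of $\gamma_i$ by an arbitrary relator of $\Gamma$. Two 4-moves on the strands of $T_2$ delete $\tau$ and $\tau^{-1}$ and undo the insertion.
\end{proof}

Now let $\gamma$ be null. Suppose that a word $\beta$ in $a,b,m$ becomes trivial both when $a=b=1$ and when $m=1$. Then
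$$\beta=\prod_k u_km^{e_k}u_k^{-1},\qquad u_k\in\langle a,b\rangle,\quad e_k=\pm1.$$
Inserting $\beta$ is therefore a homotopy of $\gamma$ in $S^3\setminus L_0$ whose only singularities are crossing changes between the last two strands, one for each factor. So $\Lambda$ changes by $M+M^*$, where the only non-zero entry of $M$ is
\begin{equation}\label{fox}
M_{ij}=\pm g\,(\partial\beta)\,g',\qquad \partial\beta=\sum_k e_ku_k=\frac{\partial\beta}{\partial m}\Big|_{m=1}.
\end{equation}
Here the derivative is Fox's. The elements $g,g'\in\pi$ record the paths of the two fingers and can be chosen freely. Replacing $\beta$ by $\beta^{-1}$ changes the sign.

\begin{definition}
Let $I\subset R$ be the two-sided ideal generated by the elements
$$h(a,b)=(1-a)(1+ba)(1-b),\qquad a,b\in\{x^{\pm1},y^{\pm1}\}.$$
For Hermitian matrices, $\Lambda\approx\Lambda'$ means that $\Lambda'-\Lambda=M+M^*$ for some matrix $M$ with entries in $I$.
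\end{definition}
The ideal $I$ is invariant under the involution, since $\overline{h(a,b)}=h(b^{-1},a^{-1})$.

\begin{lemma}\label{linking}
Let $\gamma$ be a null presentation over $L_0=T_2$ or $H$, and let $\Lambda'\approx\Lambda(\gamma)$. There is a null presentation $\gamma'$ with $\Lambda(\gamma')=\Lambda'$ and $L_0[\gamma']\sim_4L_0[\gamma]$.
\end{lemma}
\begin{proof}
Put $b'=m^{-1}bm$ and insert
$$\beta=(v\tau v^{-1})\,a\,(v\tau^{-1}v^{-1})\cdot\tau a^{-1}\tau^{-1}
=(ab')^2a(ab')^{-2}\cdot(ab)^2a^{-1}(ab)^{-2}.$$
The first expression shows that four 4-moves on the strands of $L_0$ undo the insertion. The second shows that (\ref{fox}) applies. We have $\partial b'=b-1$, and so
\begin{align*}
\partial\beta&=\bigl(1-(ab)^2a(ab)^{-2}\bigr)(1+ab)\,a\,(b-1)\\
&=(ab)^2(1-a)(1+b^{-1}a^{-1})(1-b^{-1})=-(ab)^2a\;h(a^{-1},b^{-1}).
\end{align*}
The elements $\pm g\,h(a,b)\,g'$ generate $I$ additively, and $i,j$ are arbitrary.
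\end{proof}

\subsection{The size of the ideal $I$}

\begin{lemma}\label{nil}
$I$ contains a power of $\m$.
\end{lemma}
\begin{proof}
We compute in $A=R/I$. The elements $h(x,x^{-1})$ and $h(x,x)$ give $2X^2=X^4=0$, and likewise $2Y^2=Y^4=0$. In particular $\m^k$ is spanned by the words of length at least $k$ in $X,Y$. The elements $h(x,y)$ and $h(y,x)$ give
\begin{equation}\label{hecke}
\begin{split}
2XY+X^2Y+XY^2+XYXY&=0,\\ 2YX+Y^2X+YX^2+YXYX&=0.
\end{split}
\end{equation}
Multiply the first equation on the right, and the second on the left, by $X$. Comparing the results, and then exchanging the letters, we get
\begin{equation}\label{hop}
X^2YX=XYX^2,\qquad Y^2XY=YXY^2.
\end{equation}
Next, $h(x^{-1},y)$ gives $X(1+yx^{-1})Y=0$. Expand this using $y=1+Y$ and $Yx^{-1}=Y-YXx^{-1}$. By (\ref{hop}), $x$ commutes with $XYX$, so multiplication on the left by $x$ yields
$$2XY+X^2Y+XY^2+X^2Y^2-XYXY=0.$$
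Adding the first equation of (\ref{hecke}) gives $X^2Y^2=-4XY$. Thus $8XY=0$. By symmetry $Y^2X^2=-4YX$ and $8YX=0$. Hence $8\m^2=0$, and it suffices to show that $\m$ is nilpotent in $A/2A$.

There we have $X^2Y^2=Y^2X^2=0$. Define the {\em excess} of a word as the number of pairs of equal adjacent letters. We claim that words of excess at least 3 vanish. If both letters contribute to the excess, (\ref{hop}) moves a square of one letter next to a square of the other. If only one letter contributes, (\ref{hop}) collects the excess into a fourth power. This proves the claim.

A word of length at least 39 and excess at most 2 contains an alternating subword of length 13, and hence contains $(XY)^6$. By (\ref{hecke}) this subword equals $(X^2Y+XY^2)^3$, a sum of words of excess at least 3. So all words of length at least 39 vanish in $A/2A$.
\end{proof}

\section{Reduction of links with even linking number to boundary links}

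\begin{theorem}\label{boundary}
Every link of two components with even linking number is 4-move equivalent to $T_2[\gamma]$ for a null presentation $\gamma$. This link is a boundary link.
\end{theorem}

The proof replaces the components of a presentation, one at a time, by standard curves whose surgeries can be undone by 4-moves.

\begin{lemma}\label{standard}
For each non-trivial $g\in\Gamma_2$ and each sign, there is a curve $\delta\subset S^3\setminus T_2$, unknotted in $S^3$ and framed by the given sign, which represents the conjugacy class of $g$ and satisfies $T_2[\delta]\sim_4T_2$.
\end{lemma}
\begin{proof}
Take the standard diagram of the $(2,2k)$ torus link $C\cup K_2$, where $k=1$ or $2$. Cut $C$ at a point, thicken the resulting arc to a flat band, and let $K_1$ be the boundary of the band. Shrinking the band shows that $K_1\cup K_2$ is trivial. Let $\delta_k$ be the crossing circle around the two ends of the band, which face each other across the gap.

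The meridians of these two ends are conjugate by a loop which follows $C$. After the band is shrunk, this loop is split from $K_1$ and links $K_2$ $k$ times. So, with suitable orientations, $\delta_k$ represents $x^{-1}y^kxy^{-k}$. This is $c$ for $k=1$ and $z$ for $k=2$. Surgery on $\delta_k$ with either framing $\pm1$ adds a clasp. The result has linking number zero and a diagram with $4k+2\le10$ crossings, so Theorem \ref{small} applies. Exchanging the components gives a curve for $z'$.

For $c^2$, let $\delta$ be the $(2,\pm1)$-cable of $\delta_1$, which is unknotted. By the cabling formula \cite[\S7]{Gor}, $\pm1$ surgery on $\delta$ has the same effect as $\pm1/4$ surgery on $\delta_1$. This inserts eight half-twists in two arcs, which is two 4-moves. By Lemma \ref{group}(ii) there are no other classes.
\end{proof}

{\it Proof of Theorem \ref{boundary}:}
By Lemma \ref{basic} we may start with a diagonal presentation $\gamma$ over $T_2$ whose components all lie in $\Gamma_2$. Suppose they all lie in $\Gamma_j$, where $j\ge2$, and that $\gamma_1\notin\Gamma_{j+1}$. We construct a diagonal presentation of a 4-move equivalent link, with all components in $\Gamma_j$ and fewer of them outside $\Gamma_{j+1}$.

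Take $\delta$ from Lemma \ref{standard}, with the class and framing of $\gamma_1$. By Lemma \ref{homotopy} we may assume that $\gamma_1$ is homotopic to $\delta$ in $S^3\setminus T_2$. Then $\gamma_1$ is obtained from $\delta$ by self-crossing changes. Let $\gamma'$ consist of the crossing circles of these changes together with $\gamma_2,\dots,\gamma_n$, carried along by the intervening isotopies. Then $\delta\cup\gamma'$ is a diagonal presentation of $T_2[\gamma]$, and the new circles are null-homotopic in $S^3\setminus T_2$.

Put $L'=T_2[\delta]$. The components of $\gamma'$ have linking number zero with $\delta$, so $\gamma'$ is a diagonal presentation over $L'$, and $L'[\gamma']=T_2[\gamma]$. We must find the classes of these components in $\Gamma'=\Gamma(L')$.

Let $G$ be the group of $T_2\cup\delta$ modulo the relations (\ref{rel}) for meridians of $T_2$. Let $\mu$ and $\ell$ be the meridian and the zero-framed longitude of $\delta$, and $N$ the normal closure of $\mu$. Then $\Gamma=G/N$, and $\Gamma'$ is obtained from $G$ by adding the relation $\mu=\ell^{\pm1}$.

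Let $w\in G$ have linking number zero with $\delta$ and image in $\Gamma_k$, where $k\ge2$. Then $w\in G_kN$. Since $N/[N,G]$ is generated by $\mu$, the linking number condition gives
\begin{equation}\label{depth}
w\in G_k\,[N,G].
\end{equation}
Apply this to $w=\ell$ and $k=j$. The image $N'$ of $N$ in $\Gamma'$ then satisfies $N'\subset\Gamma'_j[N',\Gamma']$. As $\Gamma'/\Gamma'_j$ is nilpotent, $N'\subset\Gamma'_j$. Now (\ref{depth}) shows that a component of $\gamma'$ which lies in $\Gamma_k$, for $k=j$ or $j+1$, also lies in $\Gamma'_k$.

Finally reduce $L'$ to $T_2$ by 4-moves, carrying $\gamma'$ along. The induced isomorphism $\Gamma'\cong\Gamma$ matches the classes of the curves. We have removed $\gamma_1$ and added only curves in $\Gamma_{j+1}$, as required.

Since $\Gamma_4=1$, finitely many such steps make every component trivial in $\Gamma$. Lemma \ref{homotopy} then makes the presentation null. Each $\gamma_i$ now meets the two discs bounded by $T_2$ in a word that cancels freely. Tube the discs along subarcs of $\gamma$ joining cancelling pairs, innermost pairs first. This gives disjoint Seifert surfaces that miss $\gamma$, and they survive the surgery. $\Box$

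\section{Alexander polynomial and 4-moves}

\begin{theorem}\label{odd}
Every link of two components with odd linking number is 4-move equivalent to a link with linking number 1 and Alexander polynomial 1.
\end{theorem}

Davis \cite{Dav} proved that a link of two components with Alexander polynomial 1 is concordant to the Hopf link. So Theorem \ref{odd} gives Theorem \ref{main}(i).

In this section $R=\Z[x^{\pm1},y^{\pm1}]$, and $\tr w=w+\bar w$. Let $S$ be the subring fixed by the involution, and $\m^+=S\cap\m=\tr\m$. We normalize the Alexander polynomial $\Delta_L$ of a link with linking number 1 to lie in $1+\m^+$. Put
$$p=x+x^{-1}-2,\qquad q=y+y^{-1}-2,\qquad s=\frac{(1-x)(1-y)(1+xy)}{xy},$$
and let $s'$ be obtained from $s$ by inverting $y$. Then $s+s'=pq$. The identity $\tr(gg')+\tr(g^{-1}g')=\tr g\,\tr g'$, for $g,g'\in\Z^2$, shows that $S$ is generated by $\tr x,\tr y,\tr xy$, and hence by $p,q,s$.

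Up to units, the generators $h(a,b)$ of $I$ are
\begin{equation}\label{six}
2p,\quad p(p+2),\quad 2q,\quad q(q+2),\quad s,\quad s'.
\end{equation}
Let $J$ be the ideal of $S$ generated by these six elements. Then
$$\tr I=J\cdot\tr R=J\cdot(2\Z+\m^+).$$
This is an ideal of $S$ containing $2J$ and $J^2$. It contains $h\bar h$ for every $h\in I$, as one sees by expanding $h$ in the generators (\ref{six}).

\subsection{Changing the determinant}

\begin{lemma}\label{multiply}
Let $\gamma$ be a null diagonal presentation over $H$. Let $L'\sim_4H$ have linking number 1. Then $H[\gamma]\sim_4H[\gamma^+]$ for a null diagonal presentation $\gamma^+$ with $\det\Lambda(\gamma^+)=\pm\Delta_{L'}\det\Lambda(\gamma)$.
\end{lemma}
\begin{proof}
The exterior of $H$ is the product of a torus and an interval. Remove a neighbourhood of a vertical arc, leaving a handlebody $V$ of genus two. The kernel of $\pi_1V\to\Z^2$ is normally generated by the meridian of the arc. So, after pushing $\gamma$ across the arc finitely many times, each $\gamma_i$ is null-homotopic in $V$.

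Change $H$ into $L'$ by 4-moves in the complement of $V$. Then $H[\gamma]\sim_4L'[\gamma]$, and the linking numbers of loops in $V$ with the two components are unchanged. By Lemma \ref{basic}, $L'=H[\gamma']$ for a null diagonal presentation $\gamma'$. By general position we may assume that $V$ misses its surgery tori. Thus $L'[\gamma]=H[\gamma'\cup\gamma]$, where $V$ is embedded anew in the complement of $H\cup\gamma'$ with the same map to $\Z^2$. All equivariant linking numbers involving $\gamma$ can be computed from its null-homotopies in $V$. So the matrix of $\gamma'\cup\gamma$ is $\Lambda(\gamma')\oplus\Lambda(\gamma)$.
\end{proof}

\begin{lemma}\label{generate}
For each $u\in1+\m^+$ there are links $L^{(1)},\dots,L^{(r)}\sim_4H$ with linking number 1 such that $u\prod_k\Delta_{L^{(k)}}\in1+\tr I$.
\end{lemma}
\begin{proof}
Tying the knot $3_1$ or $5_2$ in a component of $H$ gives the polynomials $1+p$, $1+q$, $1+2p$ and $1+2q$. The 2-bridge link $7^2_1$, of fraction $14/3$, has linking number $\pm1$ and polynomial $1-s$ or $1-s'$, according to its orientation \cite{Rol}. A mirror image corrects the sign of the linking number. All these links are 4-move equivalent to $H$ by Theorem \ref{small}.

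The ideal $J$ contains $2p,2q,p^2,q^2,pq$ and $s$. Hence $u\equiv1+ip+jq \pmod J$ with $i,j\in\{0,1\}$, and $u(1+p)^i(1+q)^j\in1+J$. Modulo $\tr I$, the set $1+J$ is a group isomorphic to the additive group $J/\tr I$. The latter has exponent at most 2 and is generated by the elements (\ref{six}). These correspond to $1+2p$, $(1+p)^2$, $1+2q$, $(1+q)^2$, $1-s$ and $1-s'$.
\end{proof}

\subsection{Making the matrix invertible}

\begin{lemma}\label{peel}
Let $\Lambda$ be Hermitian, with $\varepsilon\Lambda=\diag(\pm1,\dots,\pm1)$ and $\det\Lambda\in\pm1+\tr I$. Then $\Lambda\approx\Lambda'$ for some $\Lambda'$ with $\det\Lambda'=\pm1$.
\end{lemma}
\begin{proof}
The relation $\approx$ preserves the determinant modulo $\tr I$. Indeed, adding $h$ and $\bar h$ to two opposite entries changes it by an element of $\tr I+h\bar hS$, and a diagonal change is similar. We may also replace $\Lambda$ by $E\Lambda E^*$, where $\det E=1$ and $\varepsilon E=1$, since this respects $\approx$ and the determinant.

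We use induction on the size $n$. The case $n=1$ is the definition of $\approx$. Let $n\ge2$. Changing the sign of $\Lambda$ if necessary, assume $\varepsilon\Lambda_{11}=1$.

The subgroup $\tr\m^2$ contains $(\m^+)^2$, $2p=\tr p$ and $2q$. The quotient $\m^+/\tr\m^2$ is generated by $p=\tr X$ and $q=\tr Y$. For $b=iX+jY$ with $i,j\in\{0,1\}$, we have $b\bar b\equiv ip+jq$ modulo $\tr\m^2$. Adding $b$ times the second row to the first, and $\bar b$ times the second column to the first, changes $\Lambda_{11}$ by
$$\tr(b\Lambda_{21})+b\bar b\Lambda_{22}\equiv ip+jq \pmod{\tr\m^2}.$$
So we can arrange that $\Lambda_{11}\in1+\tr\m^2$.

Suppose $w\in\m^k$ with $k\ge2$. Then
$$(1-w)(1-\bar w)(1+\tr w)=1+w\bar w-(\tr w)^2+w\bar w\tr w .$$
Write $w=uX+vY$ with $u,v\in\m^{k-1}$. Since $X\bar X=-\tr X$ and $Y\bar Y=-\tr Y$,
$$w\bar w=\tr(-u\bar uX-v\bar vY+u\bar vX\bar Y)\in\tr\m^{2k-1}.$$
So the product above lies in $1+\tr\m^{k+1}$. Iterating, and using Lemma \ref{nil}, we find $f\in1+\m$ with $f\bar f\Lambda_{11}\in1+\tr I$.

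By Lemma \ref{nil}, $f$ is invertible modulo $I$. Over $R/I$ the matrix $\diag(f,f^{-1},1,\dots,1)$ is a product of elementary matrices, so it lifts to some $E\in SL_n(R)$ with $\varepsilon E=1$. The first entry of $E\Lambda E^*$ lies in $1+\tr I$, because $h\bar h\in\tr I$ for $h\in I$. Make this entry equal to 1 using $\approx$, clear the first row and column, and apply the induction hypothesis.
\end{proof}

{\it Proof of Theorem \ref{odd}:}
Lemma \ref{basic} gives a null diagonal presentation over $H$. By Lemmas \ref{multiply} and \ref{generate} we may assume that $\det\Lambda\in\pm1+\tr I$. Lemma \ref{linking} realizes the matrix $\Lambda'$ of Lemma \ref{peel} by 4-moves. $\Box$

\section{Links with even linking number up to 4-moves and concordance}

A {\em singular concordance} between links of two components is the image in $S^3\times[0,1]$ of two annuli joining them. It is required to be embedded and locally flat apart from finitely many interior points, near which it is the cone on a $(2,\pm4)$ torus link. The trace of a 4-move is a singular concordance with one such point. Singular concordances can be composed and reversed.

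\begin{theorem}\label{singular}
Every link of two components with even linking number is singularly concordant to $T_2$.
\end{theorem}

We prove this in Subsections 5.1 and 5.2. In Subsection 5.3 we split a singular concordance into concordances and 4-moves. From now on $R=\Z F$. We write $\Omega$ for a direct sum of blocks $\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$.

\subsection{Reduction to a hyperbolic matrix}

The first lemma is a form of the pass-move classification of boundary links; compare \cite{CF}.

\begin{lemma}\label{even}
Every boundary link of two components is 4-move equivalent to $T_2[\gamma]$, where $\gamma$ is a null presentation with linking matrix $\Omega$.
\end{lemma}
\begin{proof}
Tying in a trefoil does not change the 4-move class, so we may assume that both components have Arf invariant zero. Put disjoint Seifert surfaces in disc-band form, with symplectic bases $a_k,b_k$ such that each $a_k$ has even self-linking number. By passing bands through bands we can make the self-linking numbers of the $a_k$ zero, and make the $a_k$ bound disjoint discs whose interiors miss the surfaces. The surfaces then compress to disjoint discs, so their boundary is $T_2$.

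Each pass is undone by surgery on a small zero-framed Hopf link whose components encircle the two bands. Let $\gamma$ be the union of these Hopf links. The two surfaces define an epimorphism $\pi_1(S^3\setminus T_2)\to F$, which is an isomorphism because $F$ is Hopfian. The components of $\gamma$ miss the surfaces, so they are null-homotopic.
\end{proof}

\begin{proposition}\label{hyperbolic}
Let $\gamma$ be as in Lemma \ref{even}. Then $T_2[\gamma]$ is smoothly concordant to a link which is 4-move equivalent to $T_2[\gamma']$, where $\gamma'$ is null and $\Lambda(\gamma')=E\Omega E^*$ for some invertible matrix $E$ over $\Z F$.
\end{proposition}
\begin{proof}
We first use Wall's method of lifting quadratic forms across a nilpotent ideal \cite{Wal}. Since $F$ is torsion-free,
$$\Lambda=\Lambda(\gamma)=\Omega+U+U^*$$
with the entries of $U$ in $\m$. Also $\Omega=\Omega_0+\Omega_0^*$ for an integer matrix $\Omega_0$. If $U$ has entries in $\m^k$, then
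$$(1-U\Omega)\,\Lambda\,(1-U\Omega)^*=\Omega+U'+U'^*,$$
where
$$U'=U\Omega_0U^*-U\Omega(U+U^*)+U\Omega U\Omega U^*$$
has entries in $\m^{2k}$. Iterating, and using Lemma \ref{nil}, we find $P$ with $\varepsilon P=1$ and $P\Lambda P^*\approx\Omega$. Let $Q$ be an inverse of $P$ modulo $I$.

If a matrix $B$ has the form $B_0+B_0^*$, then the $\approx$-class of $CBC^*$ depends only on $C$ modulo $I$. Hence $\Lambda\approx QP\Lambda P^*Q^*\approx Q\Omega Q^*$.

The matrix $Q$ need not lift to an invertible matrix, and we correct this by a concordance. Let $n$ be the size of $P$. Add to $\gamma$ a split union of $n$ zero-framed Hopf links $\alpha_k\cup\beta_k$ in a small ball. Insert the word $ama^{-1}m^{-1}$ in a box whose last strand lies on $\beta_i$ and whose strand with meridian $m$ lies on $\alpha_j$. By (\ref{fox}) this changes their equivariant linking by $\pm g(a-1)g'$, and such elements span $\m$. After finitely many insertions, the matrix of $\gamma\cup\beta\cup\alpha$ is
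$$\Lambda^+=\Lambda\oplus\begin{pmatrix}0&P\\P^*&0\end{pmatrix}.$$

The insertions change neither the isotopy type of $T_2\cup\gamma\cup\alpha$ nor that of $\gamma\cup\alpha\cup\beta$. So we may regard the $\alpha_k$ as dotted circles and attach 1-handles, and then 2-handles along the $\beta_k$, to $S^3\times[0,1]$, away from $T_2[\gamma]\times[0,1]$. These handles cancel in the ambient manifold. Thus $T_2[\gamma]$ is smoothly concordant to $T_2[\gamma\cup\beta\cup\alpha]$.

Put $D=\diag(Q,P,1)$ and $\Omega'=\Omega\oplus\bigl(\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\bigr)$. Then $\Lambda^+\approx D\Omega'D^*$. By Whitehead's lemma, $D$ is a product of elementary matrices modulo $I$, so it is congruent modulo $I$ to an invertible matrix $E$. Hence $\Lambda^+\approx E\Omega'E^*$. Lemma \ref{linking} realizes this matrix by 4-moves, and $\Omega'$ is a matrix $\Omega$ after reordering the basis.
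\end{proof}

\subsection{4-moves and the sphere embedding theorem}

We use the following theorem; see \cite[Chapter 5]{FQ}, \cite{BKKPR} and \cite{PRT}. Here $\lambda$ and $\mu$ denote the equivariant intersection and self-intersection numbers.

\begin{theorem}[Freedman, Quinn]\label{spheres}
Let $W$ be a connected 4-manifold with polycyclic fundamental group. Let $f_i,g_i$ be finitely many framed immersed spheres with $\lambda(f_i,f_j)=0$, $\mu(f_i)=0$ and $\lambda(f_i,g_j)=\delta_{ij}$. Then the $f_i$ are homotopic to disjoint locally flat embedded spheres which have trivial normal bundles and geometrically dual immersed spheres.
\end{theorem}

{\it Proof of Theorem \ref{singular}:}
By Theorem \ref{boundary}, Lemma \ref{even} and Proposition \ref{hyperbolic}, it suffices to treat $L=T_2[\gamma]$, where $\gamma$ is null and $\Lambda(\gamma)=E\Omega E^*$ with $E$ invertible.

Choose two disjoint balls, each meeting $T_2$ in two arcs, with meridians $x,y$ in the first ball and $x,y^{-1}$ in the second. Make a 4-move in each ball and then undo both moves. The trace $Z\subset S^3\times[0,1]$ is a singular concordance from $T_2$ to $T_2$ with four singular points.

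Let $G$ be the group of the complement of $T_2$ and the two balls. The link groups at the three stages are quotients of $G$. By van Kampen's theorem, the group of the complement of $Z$ is $G$ modulo the relations of all three stages. This is $F$ modulo the two 4-move relations, that is, the group $\Pi$ of Lemma \ref{group}(i).

Attach 2-handles along $\gamma\subset S^3\times\{1\}$. We get a simply connected manifold $M$ bounded by two 3-spheres, in which $Z$ runs from $T_2$ to $L$. Since $\gamma$ is null, the interior $W$ of $M\setminus Z$ still has fundamental group $\Pi$.

Let $W_0\subset W$ be the union of the 2-handles and a thin upper collar of the complement of $Z$. Its group is $F$, and it contains spheres with intersection matrix $\Lambda(\gamma)$. Changing the basis by $E^{-1}$ gives spheres $f_i,g_i$ in $W_0$ with intersection matrix $\Omega$. They form a basis of $H_2(M)$. Their normal Euler numbers are even, so we can frame them by adding local kinks. Then $\mu(f_i)+\overline{\mu(f_i)}=0$ over $\Z F$. As $F$ has no elements of order two, $\mu(f_i)=0$.

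These equations persist in $W$, whose group is polycyclic. By Theorem \ref{spheres} we can embed the $f_i$ in $W$ and perform surgery on them, away from $Z$. The resulting manifold $M'$ is simply connected because of the geometric duals, and it has $H_2(M')=0$. Capping its boundary gives a homotopy 4-sphere. So $M'$ is homeomorphic to $S^3\times[0,1]$ \cite{FQ}, and $Z\subset M'$ is the required singular concordance. $\Box$

\subsection{Splitting a singular concordance}

The next proposition, together with Theorem \ref{singular}, proves Theorem \ref{main}(iii). For smooth surfaces with double points the argument is well known; compare \cite{OS}. A locally flat surface need not have a Morse function, so we also use two smoothing results.
\begin{enumerate}
\item[(A)] (Quinn \cite[2.2.2, 2.2.4]{Qui}; see also \cite[\S5]{Gom}.) Let an open handle $D^k\times\mathbb R^{4-k}$ be topologically embedded in a smooth 4-manifold, smoothly near its attaching region. If $k\le1$, an isotopy fixing that region makes it smooth near the core. If $k=2$, it contains a smoothly embedded Casson handle with the same framed attaching circle.
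\item[(B)] (Cha and Powell \cite[Theorem A]{CP}, improving on Freedman.) The attaching circle of a Casson tower of height 4 bounds a locally flat disc in the tower.
\end{enumerate}

\begin{proposition}\label{split}
If $L$ is singularly concordant to $T_2$, there are links $L_1\sim_4L_2$ such that $L$ is smoothly concordant to $L_1$ and $L_2$ is concordant to $T_2$.
\end{proposition}
\begin{proof}
Let $Z\subset S^3\times[0,1]$ be the singular concordance, with $T_2$ at the bottom. Locally flat surfaces have normal bundles \cite[\S9.3]{FQ}. So a neighbourhood of $Z$ is built from boundary collars, cone balls around the singular points, 1-handles and 2-handles.

By (A) we may assume that the collars, cone balls and 1-handles are smooth. Inside each 2-handle, (A) gives a smooth Casson tower of height 4. Replace the core of the handle by the disc given by (B). The new surface, still called $Z$, is smooth outside the cone points and the towers, and it meets each tower in one disc.

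A Casson tower is diffeomorphic to a boundary sum of copies of $S^1\times D^3$. Join the towers along arcs missing $Z$. Their union is a regular neighbourhood of a wedge of circles. Homotopic graphs in a 4-manifold are isotopic, so these circles bound smooth embedded discs, disjoint apart from the wedge point. We may take these discs to meet $Z$ transversely and only outside the towers, and to miss the cone balls. Adding thin neighbourhoods of them gives a smooth 4-ball $B$ which meets $Z$ in disjoint locally flat discs. Hence $J_0=Z\cap\partial B$ is a topologically slice link.

Remove $B$ and the cone balls, and tube them to the bottom boundary along arcs missing $Z$. What is left of $Z$ is a smooth cobordism in $S^3\times[0,1]$ from a split union
$$T_2\sqcup J_0\sqcup J_1\sqcup\dots\sqcup J_r$$
to $L$, where $J_1,\dots,J_r$ are $(2,\pm4)$ torus links. It consists of two connected planar surfaces. Each contains one component of $T_2$ and one component of $L$.

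Put this cobordism in normal form \cite{KSS}, with births first, then saddles along disjoint bands, and then deaths. Among the bands choose a spanning forest, which fuses the circles of each of the two surfaces into one circle, and attach these bands first. Let $L_1$ be the link of two components obtained at that level. By planarity, the part of the cobordism above $L_1$ consists of two smooth annuli ending on $L$.

Each $J_k$ with $k\ge1$ is made trivial by one 4-move. The move can be chosen inside a ball splitting off $J_k$ and away from the bands. These moves turn $L_1$ into a link $L_2$ obtained by the same fusions from the split union of $T_2$, $J_0$ and a trivial link. Cap off $J_0$ and the trivial link by disjoint discs. Together with the fusion bands, this gives a concordance from $T_2$ to $L_2$.
\end{proof}

\section{Remarks and open problems}

\begin{remark}\label{three}
{\rm Theorem \ref{main} does not extend to three components. Nakanishi's half-cabled Whitehead link is link-homotopic to the trivial link, but the two links have different fourth Burnside groups \cite{DP2}. The fourth Burnside group is preserved by 4-moves. By Sanov's theorem it is the largest finite quotient of exponent dividing 4 of the group of the double branched cover. Concordant links have $\Z/2$-homology cobordant double branched covers, so by Stallings' theorem \cite{Sta} this quotient is also a concordance invariant.}
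\end{remark}

We have not removed the concordances from Theorem \ref{main}, and the problems of Nakanishi and Kawauchi remain open. The theorem shows that a counterexample to Kawauchi's question cannot be detected by a 4-move invariant which is also a topological concordance invariant. The following intermediate questions are left.

\begin{problem}
Is every link of two components with even linking number 4-move equivalent to a topologically slice link? That is, can one take $L_1=L$ in Theorem \ref{main}(iii)?
\end{problem}

\begin{problem}
Can every knot be made trivial by 4-moves and smooth concordances?
\end{problem}

\begin{problem}
Can every boundary link, with any number of components, be made trivial by 4-moves and topological concordances?
\end{problem}

\end{document}
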